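# A universal optimal rate of equidistribution for spread out random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prohaska proved that an aperiodic spread out random walk on a finite volume homogeneous space equidistributes in total variation, and obtained a rate when the walk has a Lyapunov function. We show that for every lattice in every real Lie group, every such walk equidistributes at rate O(1/n), locally uniformly in the starting point. No Lyapunov function, moment condition or semisimplicity is assumed. The rate is optimal on every non-compact finite volume quotient of a connected Lie group. We also find the optimal rates under moment conditions and prove exponential convergence from almost every point. Finally, we disprove the two infinite volume conjectures stated in Prohaska's paper.

## 1. Introduction

Let $G$ be a locally compact second countable group, $\Gamma$ a lattice, and $m$ the invariant probability measure on $X=G/\Gamma$. For a probability measure $\mu$ on $G$ put
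$$\Delta_n(x)=\|\mu^{*n}*\delta_x-m\|,$$
where $\|\cdot\|$ is the total variation norm. This is non-increasing in $n$.

Let $\mathcal G$ be the closed subgroup generated by $\operatorname{supp}\mu$. Following [P1], $\mu$ is

- *spread out* if some $\mu^{*k}$ is not singular with respect to Haar measure;
- *adapted* if $\mathcal G=G$;
- *aperiodic* if it is not carried by a coset of a proper open normal subgroup of $\mathcal G$ containing $[\mathcal G,\mathcal G]$.

We call $\mu$ *admissible* if it is spread out and adapted, and either $\mu$ is aperiodic or $X$ is connected. Adaptedness is only a normalization: for spread out $\mu$, the group $\mathcal G$ is open, and its orbits are clopen finite volume homogeneous spaces [P1, Lemma 3.1].

### Previous results

Prohaska [P1, Theorem 1.3] proved that $\Delta_n(x)\to0$ for every $x$. He obtained a locally uniform exponential rate assuming a continuous finite Lyapunov function. The constructions of Lyapunov functions by Eskin–Margulis [EM] and Benoist–Quint [BQ] require an exponential moment.

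Later work treats measures that need not be spread out, under semisimplicity assumptions.

- Bénard–de Saxcé [BS] proved non-escape of mass and Cesàro equidistribution under a first moment.
- Bénard–He [BH] proved effective equidistribution of Zariski dense walks on certain spaces under an exponential moment.
- Prohaska [P2] obtained exponential rates from almost every point, for fixed or smooth test functions.
- Péneau–Sert [PS] showed that Zariski dense walks without a first moment can exhibit escape of mass.

To my knowledge, no rate from a prescribed starting point was known without a moment assumption, even for absolutely continuous measures acting on $\mathrm{SL}_2(\mathbb R)/\mathrm{SL}_2(\mathbb Z)$.

### New results

Fix a compact symmetric identity neighbourhood $U\subset G$. Define
$$h(x)=-\log m(Ux),$$
and let $e^{\ell(g)}$ be the least number of left translates of the interior $U^\circ$ needed to cover $gUg^{-1}$. Both $h$ and $\ell$ are bounded on compact sets (Lemma 1). Changing $U$ changes $h$ by a bounded amount. In a Lie group,
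$$\ell(g)\le C+\dim G\cdot\log^+\|\operatorname{Ad}g\|,$$
since $g^{-1}U^\circ g$ contains a ball of radius $c/\max(1,\|\operatorname{Ad}g\|)$. So moments of $\ell$ are controlled by the usual adjoint moments.

**Theorem A.** *Let $G$ be any real Lie group, not necessarily connected, let $\Gamma$ be any lattice, and let $\mu$ be any admissible measure. There are constants $A,C$ such that*
$$\Delta_n(x)\le \frac Cn\qquad\text{for all }x\in X\text{ and }n\ge\max(1,Ah(x)).$$

A compact set $Q\subset X$ meets only finitely many $\mathcal G$-orbits. Hence every aperiodic spread out measure on a Lie group satisfies
$$\sup_{x\in Q}\|\mu^{*n}*\delta_x-m_{\mathcal Gx}\|=O(1/n),$$
where $m_{\mathcal Gx}$ is the normalized Haar measure on the orbit. For Lie groups, Prohaska's theorem is therefore effective with no additional hypothesis.

Let $\pi(g)f(x)=f(g^{-1}x)$, and let $\pi_0$ be the restriction of $\pi$ to the mean zero subspace $L^2_0(X)$. We say that $X$ has a *spectral gap* if $\pi_0$ has no almost invariant vectors. This holds for all Lie groups [BC], for simple algebraic groups over local fields [BL], and for groups with property (T).

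**Theorem B.** *Let $G$ be locally compact second countable, suppose that $X$ has a spectral gap, and let $\mu$ be admissible. For suitable $A,C,c>0$ the following hold.*

*(a) $\int\Delta_n\,dm\le Ce^{-cn}$. In particular, $\Delta_n(x)$ decays exponentially for almost every $x$.*

*(b) If $\int\ell^p\,d\mu<\infty$ for some $p>0$, then $\sup_{h(x)\le n/A}\Delta_n(x)=o(n^{-p})$.*

*(c) If $\int e^{s\ell}\,d\mu<\infty$ for some $s>0$, then $\sup_{h(x)\le n/A}\Delta_n(x)\le Ce^{-cn}$.*

*Conversely, if the bound in (a) holds for one symmetric $\mu$, then $X$ has a spectral gap.*

For Lie groups, (c) is essentially obtainable from [P1] and [BQ]. Its interest lies in its generality.

**Theorem C (optimality).** *Let $G$ be a connected Lie group, let $X$ be non-compact, and let $x\in X$. In each case below there is a symmetric admissible $\mu$ with bounded density and the stated properties.*

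*(a) Given $p>0$ with $p\ne1$: $\mu(\ell>t)=O(t^{-p})$, and $\Delta_n(x)\ge c\,n^{-\max(1,p)}$ for all large $n$.*

*(b) Given a positive integer random variable $N$ with no exponential moment: $\mu(\ell>Ct)\le\mathbb P(N>t)$ for all $t$, and $\limsup_n\Delta_n(x)^{1/n}=1$.*

Thus the rate in Theorem A, the exponents $p\ge1$ in B(b), and the moment condition in B(c) are all optimal. The walks in Theorem C have no continuous finite Lyapunov function. Theorem A also fails for general locally compact groups (Remark 5).

In infinite volume, [P1] states two conjectures. The *quadratic growth conjecture* says that $G/\Gamma$ carries a topologically Harris recurrent spread out walk exactly when it has at most quadratic growth. The second [P1, Remark 1.11] says that the strong ratio limit theorem for symmetric aperiodic recurrent walks holds from any two starting points.

**Theorem D.** *There are a discrete subgroup $\Gamma<G=\mathrm{PSL}_2(\mathbb R)$ and a compactly supported, symmetric, adapted, aperiodic, spread out $\mu$ with the following properties. The walk on $G/\Gamma$ is topologically Harris recurrent, the space does not have polynomial growth, and*
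$$\limsup_{n\to\infty}\frac{\int f\,d(\mu^{*n}*\delta_{x_1})}{\int f\,d(\mu^{*n}*\delta_{x_2})}=\infty$$
*for some points $x_1,x_2$ and some $0\le f\in C_c(G/\Gamma)$. So both conjectures are false.*

The idea behind Theorem A is as follows. A huge jump made before the law has been smoothed can send the walk far into a cusp. A later jump of comparable size, made between two smoothing steps, repairs the damage by decay of matrix coefficients. The only bad event is that the first jump dominates the sum of all later ones. By exchangeability this has probability $O(1/n)$, whatever the law of the jumps.

### Results used

**(F1)** [P1, Corollary 1.5]. If $\mu$ is admissible, then $\Delta_n(x)\to0$ for every $x$.

**(F2)** [BC, Theorem 1]. If $G$ is a real Lie group, then $X$ has a spectral gap. For any $G$, a spectral gap yields a compactly supported probability measure $\nu$ with bounded density and $\|\pi_0(\nu)\|<1$ [BHV, Appendix G.4].

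**(F3)** (Auslander, Wang; see [BQ, §6].) Let $G$ be a real Lie group, $\mathfrak s$ the largest semisimple quotient of its Lie algebra without compact factors, and $\rho:G\to\operatorname{Aut}(\mathfrak s)$ the adjoint action. If $\Gamma$ is a lattice in $G$, then $\rho(\Gamma)$ is a lattice in $\operatorname{Aut}(\mathfrak s)$, and $\Gamma\cap\ker\rho$ is cocompact in $\ker\rho$.

**(F4)** [KM, Theorem 1.12 and Corollary 3.5]. Let $S$ be a connected centre-free semisimple Lie group without compact factors, and $\Lambda$ an irreducible non-uniform lattice. There are $C,c>0$ and an $L^2$-Sobolev norm $\mathcal S$ such that
$$|\langle\pi(g)f,f'\rangle|\le Ce^{-c\operatorname{dist}(g,e)}\mathcal S(f)\mathcal S(f')$$
for all $g\in S$ and all smooth vectors $f,f'\in L^2_0(S/\Lambda)$. Here $\operatorname{dist}$ is a right invariant Riemannian distance.

Constants $C,c>0$ may change from line to line. In §§2–4 they do not depend on $n$ or on the starting point $x$.

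## 2. Heights and the spectral radius

Since $G$ has a lattice, its Haar measure $m_G$ is bi-invariant.

**Lemma 1.**

*(i) The function $\ell$ is subadditive and bounded on compact sets, and $h(gx)\le h(x)+\ell(g)$.*

*(ii) If a probability measure $\lambda$ has compact support and bounded density, then $\lambda*\delta_x$ has a density with respect to $m$ whose $L^2$-norm is at most $C_\lambda e^{h(x)/2}$.*

*(iii) If $X$ has a spectral gap, then $m(h>t)\le Ce^{-ct}$. If moreover $G$ is connected and $x_0\in X$ is fixed, the same bound holds for $d(x)=\min\{k\ge0:x\in U^kx_0\}$.*

*Proof.* (i) A finite open cover of $gUg^{-1}$ also covers all nearby conjugates of $U$. So $\ell$ is upper semicontinuous, and hence bounded on compact sets.

Suppose that $gUg^{-1}\subset\bigcup_j b_jU^\circ$ and $g'Ug'^{-1}\subset\bigcup_i a_iU^\circ$. Then the sets $ga_ig^{-1}b_jU^\circ$ cover $gg'U(gg')^{-1}$, which gives subadditivity. Also $gUx\subset\bigcup_jb_jUgx$, so $m(Ux)\le e^{\ell(g)}m(Ugx)$.

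(ii) Let $Q=\operatorname{supp}\lambda$, and let $E\subset X$ be Borel. For each $y\in Ux$, right invariance gives
$$m_G\{g\in Q:gx\in E\}\le m_G\{g\in QU:gy\in E\}.$$
Integrating over $y\in Ux$ and using Fubini's theorem,
$$m(Ux)\,m_G\{g\in Q:gx\in E\}\le m_G(QU)\,m(E).$$
So $\lambda*\delta_x$ has a density bounded by $C_\lambda^2e^{h(x)}$. This density has integral one, and the claim follows.

(iii) Take $\nu$ from (F2), with support $Q$. By (ii), $\|\nu^{*n}*\delta_{x_0}-m\|\le Ce^{-cn}$. Hence $m(X\setminus Q^nx_0)\le Ce^{-cn}$. On $Q^nx_0$ we have $h\le h(x_0)+Cn$ by (i). If $G$ is connected, then $Q$ lies in a power of $U$, so also $d\le Cn$ there. ∎

**Lemma 2.** *Suppose that $X$ has a spectral gap and $\mu$ is admissible. Then $\pi_0(\mu)$ has spectral radius less than one. Consequently there is $\alpha>0$ such that every probability density $\phi\in L^2(X)$ satisfies*
$$\|\mu^{*n}*(\phi m)-m\|\le Ce^{-2\alpha n}\|\phi\|_2.\tag{1}$$

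*Proof.* Suppose that the spectral radius is one. Boundary points of the spectrum are approximate eigenvalues. So there are $z$ with $|z|=1$ and unit vectors $f_j\in L^2_0$ such that $\pi(\mu)f_j-zf_j\to0$. Then
$$\int\|\pi(g)f_j-zf_j\|_2^2\,d\mu(g)=2-2\operatorname{Re}\big(\bar z\langle\pi(\mu)f_j,f_j\rangle\big)\to0.$$
Pass to a subsequence along which the integrand tends to zero $\mu$-almost everywhere.

Let $H$ be the set of $g$ for which $\langle\pi(g)f_j,f_j\rangle$ converges to a number $\chi(g)$ of modulus one. Equivalently, $\pi(g)f_j-\chi(g)f_j\to0$. Then $H$ is a Borel subgroup, $\chi$ is Borel, and $\mu^{*k}(H)=1$ for all $k$. Since $\mu$ is spread out, $H$ has positive Haar measure and is therefore open. Since $\mu$ is adapted, $H=G$.

It follows that $\pi(g)|f_j|-|f_j|\to0$ for every $g$. With $\nu$ as in (F2), dominated convergence gives $\pi(\nu)|f_j|-|f_j|\to0$. As $\|\pi_0(\nu)\|<1$, we obtain $|f_j|\to1$ in $L^2$. So there are functions $u_j$ of modulus one with $u_j-f_j\to0$ in $L^2$. We may assume that $u_j$ converges weak-* in $L^\infty$.

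Put $T=\int\overline{\chi(g)}\pi(g)\,d\nu(g)$. Then $Tu_j-f_j\to0$ in $L^2$. For each $x$, the number $Tu_j(x)$ is the integral of $u_j$ against a fixed finite complex measure that is absolutely continuous with respect to $m$. So $Tu_j$ converges pointwise and boundedly, and hence in $L^2$.

Therefore $f_j$ converges to a unit vector $f\in L^2_0$ with $\pi(\mu)f=zf$. But (F1) gives
$$\|f\|_1=\|\mu^{*n}*(fm)\|\le\int|f|\Delta_n\,dm\to0,$$
a contradiction. Finally, (1) follows by applying the spectral radius bound to $\phi-1$. ∎

## 3. Regeneration and the proof of Theorem B

Assume that $X$ has a spectral gap and $\mu$ is admissible. We use a version of the classical splitting technique of Nummelin and Athreya–Ney (see [MT]). Fix an open normal subgroup $G_1\le G$ of finite index.

Some power of $\mu$ dominates a nonzero measure with bounded, compactly supported density. The convolution square of that density is continuous. Hence
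$$\mu^{*k}\ge\varepsilon\,\lambda*\lambda*\delta_{g_0}$$
for some $k$, some $\varepsilon\in(0,1)$, some $g_0\in G$, and some symmetric probability measure $\lambda$ with density in $C_c(G_1)$. If $G$ is a Lie group, we take this density to be smooth.

Since $\Delta_n$ is monotone, it suffices to prove our upper bounds for $\mu^{*k}$. Estimate (1) and the moment hypotheses pass to $\mu^{*k}$, and we will not use admissibility again. So we may assume that
$$\mu=\varepsilon\,\lambda*\lambda*\delta_{g_0}+(1-\varepsilon)\sigma$$
for a probability measure $\sigma$.

Take independent variables $\omega_i\sim\mathrm{Bernoulli}(\varepsilon)$, $\xi_i\sim\lambda*\lambda$ and $\zeta_i\sim\sigma$. Set $Y_i=\xi_ig_0$ if $\omega_i=1$, and $Y_i=\zeta_i$ otherwise. The walk is $\Phi_n=Y_n\cdots Y_1x$.

Let $\tau_0=0$. Let $\tau_1<\tau_2<\cdots$ be the times $t\ge1$ at which $\omega_t=1$ and $Y_t\cdots Y_1\in G_1$.

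The variable $\tau_1$ has an exponential moment. Indeed, the cosets $Y_t\cdots Y_1G_1$ perform an irreducible random walk on a subgroup of the finite group $G/G_1$, and this subgroup contains $g_0G_1$. From any state, with probability bounded below, the coset walk reaches $g_0^{-1}G_1$ within a bounded time and then takes a step with $\omega=1$.

Put
$$W_j=g_0Y_{\tau_j-1}\cdots Y_{\tau_{j-1}+1}\in G_1,\qquad\eta_j=\xi_{\tau_j}.$$
The pairs $(\tau_j-\tau_{j-1},W_j)$ are i.i.d. The times $\tau_j$ depend only on the $\omega_i$ and $\zeta_i$, because $\xi_i\in G_1$. Given these variables, the $W_j$ involve only those $\xi_i$ with $i\notin\{\tau_1,\tau_2,\dots\}$. Hence the $\eta_j$ are i.i.d. with law $\lambda*\lambda$, and they are independent of all the pairs.

For $J\ge1$ define
$$y_J=W_J\eta_{J-1}W_{J-1}\cdots\eta_1W_1x,$$
so that $\Phi_{\tau_J}=\eta_Jy_J$. Conditionally on $(\tau_J,y_J)$ with $\tau_J\le n/2$, the law of $\Phi_n$ is $\mu^{*(n-\tau_J)}*\lambda*\lambda*\delta_{y_J}$. By (1) and Lemma 1(ii), this law is within $Ce^{h(y_J)/2-\alpha n}$ of $m$. Therefore, uniformly in $J$,
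$$\Delta_n(x)\le2\,\mathbb P(\tau_J>n/2)+2\,\mathbb P\big(h(y_J)>\alpha n\big)+Ce^{-\alpha n/2}.\tag{2}$$

**Proof of Theorem B.** Take $G_1=G$ and $J=1$. Then $\tau_1$ is geometric and independent of the $\zeta_i$, and $W_1=g_0\zeta_{\tau_1-1}\cdots\zeta_1$.

(a) By invariance of $m$,
$$\int\mathbb P(h(W_1x)>\alpha n)\,dm(x)=m(h>\alpha n).$$
Integrate (2) and apply Lemma 1(iii). The almost everywhere statement follows because $\sum_ne^{cn/2}\Delta_n$ is integrable.

(b), (c) If $h(x)\le\alpha n/2$, then (2) and Lemma 1(i) give
$$\Delta_n(x)\le Ce^{-cn}+2\,\mathbb P(\ell(W_1)>\alpha n/2).$$
Moreover $\ell(W_1)\le\ell(g_0)+\sum_{i<\tau_1}\ell(\zeta_i)$.

In case (b) this gives $\mathbb E\,\ell(W_1)^p\le C\,\mathbb E\,\tau_1^{p+1}<\infty$, so the last probability is $o(n^{-p})$. In case (c), choose $s>0$ so small that $(1-\varepsilon)\int e^{s\ell}d\sigma<1$. Then $\mathbb E\,e^{s\ell(W_1)}<\infty$, so that probability decays exponentially.

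For the converse we use a standard argument for reversible chains (compare [RR]). If $\mu$ is symmetric and satisfies the bound in (a), then every bounded $f\in L^2_0$ satisfies
$$\langle\pi(\mu)^{2n}f,f\rangle\le\|f\|_\infty^2\int\Delta_{2n}\,dm\le C\|f\|_\infty^2e^{-2cn}.$$
So the spectral measure of $f$ for the self-adjoint operator $\pi_0(\mu)$ is supported in $[-e^{-c},e^{-c}]$. Bounded functions are dense, so $\|\pi_0(\mu)\|<1$. This excludes almost invariant vectors. ∎

## 4. Proof of Theorem A

The key estimate is uniform over all jump distributions.

**Proposition 3.** *Let $Z=S/\Lambda$ be a finite volume homogeneous space, with its own $m,h,\ell,\pi_0$. Let $\lambda$ be a compactly supported probability measure on $S$ with bounded density. Suppose that for some $M\ge1$ and $\beta>0$,*
$$\|\pi_0(\lambda*\delta_g*\lambda)\|\le Me^{-\beta\ell(g)}\qquad(g\in S).\tag{3}$$
*Let $w_j$ be i.i.d. elements of $S$ with an arbitrary law. Independently of them, let $\eta_j$ be i.i.d. with law $\lambda*\lambda$. Then for all $z\in Z$, all $J\ge2$ and all Borel sets $E\subset Z$,*
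$$\mathbb P(w_J\eta_{J-1}w_{J-1}\cdots\eta_1w_1z\in E)\le\frac{1+1/(2\beta)}{J-1}+Ce^{h(z)/2}m(E)^{1/2}.$$

*Proof.* Put $L_j=\max(0,\ell(w_j)-\beta^{-1}\log M)$. The norm in (3) is also at most one, so
$$\|\pi_0(\lambda*\delta_{w_j}*\lambda)\|\le e^{-\beta L_j}.$$
Conditionally on all the $w_j$, the random point has law
$$\delta_{w_J}*\lambda*(\lambda*\delta_{w_{J-1}}*\lambda)*\cdots*(\lambda*\delta_{w_2}*\lambda)*(\lambda*\delta_{w_1z}).$$
By Lemma 1(i) and (ii), its density $\phi$ satisfies
$$\|\phi-1\|_2\le C\exp\Big(\tfrac12h(z)+\tfrac12L_1-\beta\sum_{j=2}^{J-1}L_j\Big).$$

Let $\Sigma=L_1+\dots+L_{J-1}$, and consider the events
$$B_i=\{(1+2\beta)L_i>2\beta\Sigma\},\qquad1\le i\le J-1.$$
Outside $B_1$ we have $L_1\le2\beta\sum_{j=2}^{J-1}L_j$, and hence $\|\phi\|_2\le Ce^{h(z)/2}$. By Cauchy–Schwarz, the conditional probability of $E$ is then at most $Ce^{h(z)/2}m(E)^{1/2}$.

By exchangeability the events $B_i$ all have the same probability. At most $1+1/(2\beta)$ of them can occur simultaneously. Hence $(J-1)\mathbb P(B_1)\le1+1/(2\beta)$. ∎

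Inequality (3) need not hold on $X$ itself. We apply the proposition to factors of $X$ that control its cusps.

Let $G$ be a Lie group. With the notation of (F3), let $S$ be the identity component of $\operatorname{Aut}(\mathfrak s)$, and put $G_1=\rho^{-1}(S)$. This is an open normal subgroup of finite index, and $\rho(G_1)=S$. We may assume that $U\subset G_1$.

**Lemma 4.** *Let $X_1$ be one of the finitely many $G_1$-orbits in $X$. There is a finite, possibly empty, family of spaces $Z_i=S_i/\Lambda_i$ as in (F4), with continuous surjective homomorphisms $\rho_i:G_1\to S_i$ and equivariant maps $q_i:X_1\to Z_i$, such that*
$$h_i(q_iy)\le h(y)\le C\Big(1+\sum_k d_k(q_ky)\Big)\qquad(y\in X_1).\tag{4}$$
*Here $h_i$ and $d_i$ are the functions of Lemma 1 on $Z_i$, defined using $U_i=\rho_i(U)$ and the identity coset.*

*Proof.* Write $X_1=G_1/\Gamma_1$. By (F3), $\rho(\Gamma_1)$ is a lattice in $S$, and the map $X_1\to S/\rho(\Gamma_1)$ has compact fibres.

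The group $S$ is centre-free and has no compact factors. So there is a decomposition $S=\prod S_i$ in which $\rho(\Gamma_1)$ has finite index in a product $\prod\Lambda_i$ of irreducible lattices [R, Theorem 5.22]. Discard the indices for which $S_i/\Lambda_i$ is compact. The resulting map $q=(q_i):X_1\to\prod Z_i$ still has compact fibres.

Let $m_i$ be the invariant probability measure on $Z_i$. The image of $m|_{X_1}$ under $q_i$ is $m(X_1)m_i$. Hence $m(Uy)\le m_i(U_iq_iy)$, which is the first inequality.

Choose a compact set $Q\subset G_1$ whose image contains $\prod U_i$. Let $F$ be the fibre of $q$ over the base point. If $t=\sum_kd_k(q_ky)$, then $y\in Q^tF$. Lemma 1(i) gives $h(y)\le\sup_Fh+t\sup_Q\ell$. ∎

**Proof of Theorem A.** By (F2), we may apply §3 with this $G_1$. Fix the orbit $X_1$ containing $x$.

We first check (3) on $Z_i$ for $\lambda_i=(\rho_i)_*\lambda$. This measure is symmetric. It has a smooth compactly supported density, because $\rho_i$ is a submersion. Hence $\pi(\lambda_i)f$ is a smooth vector with $\mathcal S(\pi(\lambda_i)f)\le C\|f\|_2$. By (F4), all $f,f'\in L^2_0(Z_i)$ satisfy
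$$|\langle\pi(g)\pi(\lambda_i)f,\pi(\lambda_i)f'\rangle|\le Ce^{-c\operatorname{dist}(g,e)}\|f\|_2\|f'\|_2.$$
On the connected group $S_i$, subadditivity gives $\ell(g)\le C(1+\operatorname{dist}(g,e))$. So (3) holds.

Let $n$ be large and take $J=\lfloor\theta n\rfloor$. Since $\tau_1$ has an exponential moment, we can fix $\theta>0$ so small that $\mathbb P(\tau_J>n/2)\le e^{-cn}$.

By (4), there is $\alpha'>0$ such that $h(y_J)>\alpha n$ forces $d_i(q_iy_J)>\alpha'n$ for some $i$. By Lemma 1(iii), there is $\alpha''>0$ such that $m_i(d_i>\alpha'n)\le Ce^{-2\alpha''n}$ for all $i$.

Apply Proposition 3 on each $Z_i$, with jumps $\rho_i(W_j)$, smoothing steps $\rho_i(\eta_j)$ and starting point $q_ix$. Using $h_i(q_ix)\le h(x)$, we get
$$\mathbb P(h(y_J)>\alpha n)\le\frac Cn+Ce^{h(x)/2-\alpha''n}.$$
Now (2) gives $\Delta_n(x)\le C/n$ whenever $h(x)\le\alpha''n$. Bounded values of $n$ are absorbed into $C$. ∎

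## 5. Optimality

**Proof of Theorem C.** Let $d(y)=\min\{k\ge0:y\in U^kx\}$. Since $X$ is non-compact, $d$ takes every value in $\mathbb N$. Choose $g_j\in U^j$ with $d(g_jx)=j$.

Given a positive integer random variable $N$, let $\mu$ be the law of $Y=(ug_N)^{\pm1}$. Here $u$ is uniform on $U$, the sign is fair, and the three choices are independent. The measure $\mu$ is symmetric and has bounded density. It is admissible because $G$ is connected. Also $Y\in U^{N+1}$, so $\ell(Y)\le CN$.

Let $N_i$ be the copy of $N$ used at step $i$. If the first sign is positive, then
$$d(\Phi_n)\ge N_1-n-(N_2+\dots+N_n).$$
Testing on the set $\{d>n\}$ and using Lemma 1(iii), we get
$$\Delta_n(x)\ge\mathbb P(N_1>2n+N_2+\dots+N_n)-Ce^{-cn}.\tag{5}$$

(a) Take $\mathbb P(N\ge j)=j^{-p}$. We have
$$\mathbb P(N_2+\dots+N_n>t)\le \frac nt\,\mathbb E\min(N,t)\le Cn\,t^{-\min(1,p)}.$$
This is at most $1/2$ for $t=Mn^{1/\min(1,p)}$ with $M$ large. So the probability in (5) is at least $\frac12\mathbb P(N>2n+t)\ge c\,n^{-\max(1,p)}$.

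(b) For every $M$, the probability in (5) is at least
$$\mathbb P(N\le M)^n\,\mathbb P(N>(M+2)n).$$
Since $N$ has no exponential moment, the $n$-th root of the second factor has upper limit one. Let $M\to\infty$. ∎

**Remark 5.** Theorem A fails for the automorphism group of the 4-regular tree. The following example is in the spirit of [BL].

Put $n_0=0$ and $n_{j+1}-n_j=\lceil3^j/(j+1)^2\rceil$. Form a graph of groups on the line $\mathbb Z$, with vertex group $\mathbb Z/3^j\mathbb Z$ at $k$ when $n_j\le|k|<n_{j+1}$. Give each edge the smaller of its two vertex groups. At each vertex the edge indices sum to 2 or 4. Where they sum to 2, add a loop carrying the whole vertex group.

The fundamental group acts faithfully and properly on the 4-regular tree. Each vertex has mass proportional to the reciprocal of the order of its group. These masses are summable, so the group is a lattice. The mass beyond distance $n$ is at least $c/\log n$. A compactly supported walk moves a bounded distance at each step, so it satisfies $\Delta_n(x)\ge c/\log n$ for large $n$.

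## 6. Proof of Theorem D

Let $G=\mathrm{PSL}_2(\mathbb R)$ and $K=\mathrm{PSO}_2$. For a complete oriented hyperbolic surface $M=K\backslash G/\Gamma$, the space $G/\Gamma$ is the unit tangent bundle of $M$. We identify subsets of $M$ with their preimages in $G/\Gamma$, and normalize Haar measure $m$ so that it projects to area. Distances between unit vectors mean distances between their base points.

Put $|g|=\operatorname{dist}(K,Kg)$. Let $\nu$ be uniform on $\{|g|\le1\}$. Let $a$ be the time-100 map of the geodesic flow, and let $r\in K$ have infinite order. Define
$$\mu=\tfrac12\delta_e+\tfrac1{10}(\nu+\delta_a+\delta_{a^{-1}}+\delta_r+\delta_{r^{-1}}).$$
This measure is compactly supported, symmetric, spread out, adapted and aperiodic. The operator $P=\pi(\mu)$ is a positive semidefinite contraction of $L^2$. Its Dirichlet form satisfies
$$\mathcal E(u):=\langle u-Pu,u\rangle=\tfrac12\int\|\pi(g)u-u\|_2^2\,d\mu(g)\ge c\iint_{\operatorname{dist}(x,y)\le1}|u(x)-u(y)|^2\,dm\,dm,\tag{6}$$
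with $c$ independent of the surface.

We use three kinds of piece, always glued without twist.

- A *standard pants* has three geodesic cuffs of length one.
- A *cap* is a standard pants with two cuffs glued together.
- The *trap* $\Theta_\varepsilon$ consists of two pants with cuff lengths $(1,1,\varepsilon)$, glued along their short cuffs, with caps on three of the four remaining cuffs.

The trap has area $10\pi$. By the right-angled hexagon formula, the seams of its pants have length at most $\log(1/\varepsilon)+O(1)$. So its diameter is at most $10\log(1/\varepsilon)$ for small $\varepsilon$.

**Lemma 6.** *Let $M_0$ be a compact connected oriented hyperbolic surface whose boundary is one geodesic of length one. Let $o\in M_0$, and let $f\ge0$ be a nonzero continuous function supported over the interior of $M_0$. Form a surface $N_\varepsilon$ from a standard pants by attaching to its three cuffs $M_0$, the trap $\Theta_\varepsilon$, and an infinite binary tree of standard pants.*

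*Given $R>0$, for all small $\varepsilon$ there are an integer $n$ and a unit vector $v$ at $o$ such that, on $N_\varepsilon$,*
$$P^nf(v)\ge R\sup_{s\ge n}\|P^sf\|_{L^2(M_0)}.$$

*Proof.* Constants are independent of $\varepsilon$ unless indicated.

*Step 1: a Poincaré inequality off the trap.* The surface $F=N_\varepsilon\setminus\Theta_\varepsilon$ does not depend on $\varepsilon$. We claim that
$$\|u\|_{L^2(F)}^2\le C\mathcal E(u)\qquad(u\in L^2).\tag{7}$$

Divide $F$ into blocks, namely $M_0$ and the standard pants. Let $u_B$ be the mean of $u$ on a block $B$. The union of two adjacent blocks is compact and connected, and has one of finitely many isometry types. Cover it by finitely many overlapping open sets of diameter at most one. Chaining along this cover bounds the variance of $u$ on the union by a constant times the corresponding part of the double integral in (6). Summing over adjacent pairs,
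$$\sum_B\|u-u_B\|^2_{L^2(B)}+\sum_{B\sim B'}|u_B-u_{B'}|^2\le C\mathcal E(u).$$
The tree of blocks has bounded degree and positive Cheeger constant. So $\sum_B|u_B|^2\le C\sum_{B\sim B'}|u_B-u_{B'}|^2$, and (7) follows.

*Step 2: concentration in the trap.* Let $E$ be the compact part cut off by the short geodesic of the trap. It has area $6\pi$. The 100-neighbourhood of that geodesic has area at most $2\varepsilon\sinh100$, so $\mathcal E(1_E)\le C\varepsilon$.

For some $t$, the continuous function $P^tf$ is positive on $E$. So $1_E\le C_\varepsilon P^tf$. Put $c_n=\langle P^nf,f\rangle$. Jensen's inequality for the spectral measure of $1_E$ gives
$$m(E)(1-C\varepsilon)^n\le\langle P^n1_E,1_E\rangle\le C_\varepsilon^2c_{n+2t}.$$
The $c_n$ are the moments of a positive measure on $[0,1]$. Therefore $\lim c_{n+1}/c_n=\lim c_n^{1/n}\ge1-C\varepsilon$.

So for all large $n$, the function $u_n=P^nf/\|P^nf\|_2$ satisfies
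$$\mathcal E(u_n)=1-c_{2n+1}/c_{2n}\le2C\varepsilon.$$
Fix $n$ beyond this threshold. By (7) and the monotonicity of $\|P^sf\|_2$,
$$\|P^sf\|_{L^2(M_0)}\le C\varepsilon^{1/2}\|P^nf\|_2\qquad(s\ge n).\tag{8}$$

By (6), $\|u_n-\pi(\nu)u_n\|_2^2\le20\,\mathcal E(u_n)$. Together with (7), this gives $\|\pi(\nu)u_n\|_{L^2(\Theta_\varepsilon)}\ge1/2$ for small $\varepsilon$. The trap has fixed area, so $\pi(\nu)u_n(y)\ge c$ at some vector $y$ over the trap.

*Step 3: reaching the trap.* Follow a shortest geodesic from $o$ to the base point of $y$. This gives a unit vector $v$ at $o$ and an integer $0\le k\le C+\frac1{10}\log(1/\varepsilon)$ such that $y=ga^kv$ with $|g|\le100$.

The measure $\nu^{*102}$ has a continuous density that is positive on $\{|\cdot|\le101\}$. So $\nu*\delta_g\le C\mu^{*102}$, uniformly for $|g|\le100$. Therefore
$$c\le\pi(\nu)u_n(y)\le CP^{102}u_n(a^kv)\le C10^kP^{k+102}u_n(v).$$
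Since $(\log10)/10<1/4$, we have $10^k\le C\varepsilon^{-1/4}$. Thus
$$P^{n+k+102}f(v)\ge c\,\varepsilon^{1/4}\|P^nf\|_2.$$
Comparing with (8) proves the lemma, with time $n+k+102$. ∎

**Construction of the surface.** Let $M_1$ be a cap. Fix $o\in M_1$ and a function $f$ supported over the interior of $M_1$, as in Lemma 6.

Given a compact surface $M_j$ with one free cuff, apply Lemma 6 with $M_0=M_j$ and $R=j$. This gives $\varepsilon_j$, $n_j$ and $v_j$. Then do the following.

1. Truncate the binary tree at a depth $D_j\ge j+\operatorname{diam}M_j$, so large that the retained surface contains the $101(n_j+j)$-neighbourhood of $M_1$.
2. Cap all free cuffs but one.
3. To the last cuff attach a chain of $j$ links, each a standard pants with one cuff capped.

The result is a compact surface $M_{j+1}$ with one free cuff. The union $M=\bigcup_jM_j$ is a complete hyperbolic surface, and it defines $\Gamma$.

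The restriction of $P^sf$ to $M_1$ depends only on the $100s$-neighbourhood of $M_1$. So on $M$, with $b_s=\|P^sf\|_{L^2(M_1)}>0$, we have
$$P^{n_j}f(v_j)\ge j\max_{0\le i\le j}b_{n_j+i}.\tag{9}$$

**Growth.** The ball of radius $CD_j$ about $o$ has area at least $2^{D_j}$, with $C$ independent of $j$. So the growth is not polynomial. (For Brownian motion, it is classical that recurrence is compatible with fast volume growth.)

**Recurrence.** Consider the $j$-th chain. Let $w_j$ equal $1$ on the part of $M_{j+1}$ preceding it, $1-i/j$ on its $i$-th link, and $0$ elsewhere. A step of the walk changes $w_j$ by at most $C/j$, and can change it only from a set of measure at most $Cj$. So $\mathcal E(w_j)\le C/j$.

By the spectral theorem and Cauchy–Schwarz,
$$\Big(\int f\,dm\Big)^2=\langle f,w_j\rangle^2\le\mathcal E(w_j)\sum_{n\ge0}\langle P^nf,f\rangle.$$
Hence the series diverges. By Hennion–Roynette [HR, Theorem 1], an adapted spread out walk on a homogeneous space with an invariant Radon measure is either topologically Harris recurrent, or has $\sum_nP^n1_Q$ bounded for every compact $Q$. So our walk is topologically Harris recurrent.

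**Failure of the ratio limit.** Suppose that $\sup_nP^nf(x)/b_n<\infty$ for every $x$ in the circle of unit vectors at $o$. The functions $P^nf$ are continuous. By Baire's theorem there are an open arc $O$ and a constant $C$ such that $P^nf\le Cb_n$ on $O$ for all $n$.

Finitely many arcs $r^iO$, with $0\le i\le i_0$, cover the circle. Also $P^nf(r^ix)\le10^iP^{n+i}f(x)$. So every unit vector $v$ at $o$ satisfies
$$P^nf(v)\le10^{i_0}C\max_{0\le i\le i_0}b_{n+i}\qquad\text{for all }n.$$
This contradicts (9) for large $j$.

Hence there are a point $x_1$ and times $t_k\to\infty$ with $P^{t_k}f(x_1)/b_{t_k}\to\infty$. The functions $P^{t_k}f/b_{t_k}$ have norm one in $L^2(M_1)$. By Fatou's lemma,
$$\liminf_kP^{t_k}f(x_2)/b_{t_k}<\infty$$
for almost every $x_2$ over $M_1$. Choose such an $x_2$ with $f(x_2)>0$, so that $P^nf(x_2)>0$ for all $n$. Then $\limsup_nP^nf(x_1)/P^nf(x_2)=\infty$. ∎
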